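# The classification of traces with orthogonal or pseudo-orthogonal free Sheffer polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshelevich showed that if a state has pseudo-orthogonal polynomials with a resolvent-type generating function, then its free cumulant series satisfies a quadratic equation. He classified the tracial free Meixner states for which the quadratic term vanishes. We classify all tracial solutions, in any number of variables and with no assumption on the quadratic term. Up to rotation they correspond bijectively to certain pairs consisting of a Frobenius \*-algebra and a C\*-subalgebra, and we list these pairs explicitly. In particular, we list all tracial free Meixner states. We also determine, without assuming traciality, exactly which coefficients of the quadratic equation give a state.

## 1. Introduction

### 1.1 Setting

Let $\mathcal P=\mathbb C\langle x_1,\dots,x_n\rangle$ with $x_i^*=x_i$. A *state* is a linear functional with $\varphi(1)=1$ and $\varphi(p^*p)\ge0$. A *trace* is a state with $\varphi(pq)=\varphi(qp)$. As in [1], we normalize states by $\varphi(x_i)=0$ and $\varphi(x_ix_j)=\delta_{ij}$. We do not assume faithfulness.

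A state is *real* if its moments are real; this is the setting of [1, 2]. A *rotation* is a change of variables by an element of $O(n)$.

Let $z_1,\dots,z_n$ be non-commuting indeterminates that commute with $\mathcal P$. A *free Sheffer family* $(P_u)$, indexed by words $u$, is defined by
$$H=\sum_uP_uz_u=\Big(K(z)-\sum_ix_iU_i(z)\Big)^{-1},$$
where $K$ and $U_i$ are scalar power series with $K(0)=1$ and $U_i=z_i+{}$higher terms. This is Definition 1 of [1], with $K=F^{-1}$ and $U_i=V_iF^{-1}$. Each $P_u$ equals $x_u$ plus terms of lower degree.

The family is *pseudo-orthogonal* if $\varphi(P_u^*P_v)=0$ for $|u|\ne|v|$, and *orthogonal* if this holds for all $u\neq v$. We call $\varphi$ **quadratic** if it has a pseudo-orthogonal free Sheffer family. It is a **free Meixner state** if it has an orthogonal one.

Let $M(w)=\sum_{|u|\ge1}\varphi(x_u)w_u$. The free cumulant series $R(z)=\sum_u\kappa(x_{u_1},\dots,x_{u_k})z_u$ is determined by
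$$R\big(w_1(1+M(w)),\dots,w_n(1+M(w))\big)=M(w);\tag{1}$$
see [10, Corollary 16.16]. Define $\partial_i1=0$ and $\partial_i(z_jz_u)=\delta_{ij}z_u$. For complex arrays $B,C$, consider the equation
$$\partial_i\partial_jR=Q_{ij}(\partial_1R,\dots,\partial_nR),\qquad Q_{ij}(z)=\delta_{ij}+\sum_tB_{ij}^tz_t+\sum_{s,t}C_{ij}^{st}z_sz_t.\tag{Q}$$
By induction on the degree, (Q) has exactly one solution without constant and linear terms. Let $\varphi_{B,C}$ be the unital functional with this cumulant series.

Let $V=\operatorname{span}(x_i)$, with the $x_i$ orthonormal. Inner products are linear in the second variable. We regard the coefficients as operators:
$$T_ix_t=\sum_jB_{ij}^tx_j,\qquad C(x_s\otimes x_t)=\sum_{i,j}C_{ij}^{st}\,x_i\otimes x_j .$$

### 1.2 Previous results

* Anshelevich [1, Theorem 6] proved that (Q) is necessary for pseudo-orthogonality. He characterized the faithful free Meixner states by conditions on $B$ and $C$, with $C$ diagonal [1, Corollary 7]. He also proved that a real tracial free Meixner state with $C=0$ is a rotated free product of semicircular and free Poisson laws [1, Proposition 11].
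* In [2] he constructed a Fock space model for diagonal $C$ and removed the faithfulness assumption. He identified further cases as rotated free products of one-variable laws. He also constructed traces that are not of this kind: free multinomial laws, and a class with scalar $C$ analogous to the simple quadratic exponential families.
* Anshelevich and Mashburn [3] generalized the Fock model and gave algebraic conditions for its vacuum state to be tracial. They proved representation theorems when the deformation is zero or is multiplication by a central element. In [4] they used the model to realize free convolution powers of arbitrary joint distributions.

These works give equations for the coefficients of a trace and solve them in special cases. To my knowledge, neither the tracial free Meixner states nor the larger class of quadratic traces had been classified.

The commutative counterparts of quadratic states are the quadratic natural exponential families [11]. Casalis [6] classified the simple ones into $2n+4$ types. The homogeneous case is governed by Jordan algebras [7, 8].

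### 1.3 Results

The first result turns [1, Theorem 6] into a necessary and sufficient condition.

**Theorem A.** *The quadratic states are exactly the functionals $\varphi_{B,C}$ with*
$$T_i=T_i^*,\qquad C=C^*\ge-1,\qquad [T_i\otimes1,C]=0,\qquad[C\otimes1,1\otimes C]=0.\tag{2}$$
*Equivalently, for some unital \*-subalgebra $\mathcal N\subset\operatorname{End}V$, the $T_i$ are self-adjoint elements of $\mathcal N$ and $C\ge-1$ is a self-adjoint element of $\mathcal N'\otimes\mathcal N$.*

*The state determines $B$, $C$ and its pseudo-orthogonal Sheffer family. It is faithful if and only if $1+C$ is invertible. It is free Meixner if and only if $C$ is diagonal in the basis $x_i\otimes x_j$.*

The main result is the classification of traces in Theorems B and C.

A *Frobenius \*-algebra* will mean a finite-dimensional associative complex \*-algebra $A$, not necessarily unital, with a nondegenerate symmetric bilinear form such that
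$$(ab,c)=(a,bc),\qquad(a^*,b^*)=\overline{(a,b)}.$$
The Hermitian form $\langle a,b\rangle=(a^*,b)$ may be indefinite.

**Definition.** A *pair* $(A,D)$ consists of a Frobenius \*-algebra $A$ and a \*-subalgebra $D$, possibly zero, such that:

1. $D\cong\bigoplus_{\alpha=1}^mM_{k_\alpha}(\mathbb C)$ with the usual involution;
2. $\langle\cdot,\cdot\rangle$ is positive definite on $V=D^\perp$;
3. if $\sigma\in D$ and $\sigma V=0$, then $\sigma=0$.

Then $A=D\oplus V$, and we write $\mathsf E$ for the projection onto $D$. The form on $D$ is $\sum_\alpha\lambda_\alpha\operatorname{Tr}(\sigma_\alpha\tau_\alpha)$ for some nonzero real numbers $\lambda_\alpha$. The pair is *admissible* if
$$\text{for every }\alpha,\qquad\lambda_\alpha<0\quad\text{or}\quad\lambda_\alpha\ge k_\alpha .$$

**Theorem B.** *Let $(A,D)$ be an admissible pair, and let $x_1,\dots,x_n$ be an orthonormal basis of $V$ consisting of self-adjoint elements. Put*
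$$B_{ij}^t=(x_j,x_ix_t),\qquad C_{ij}^{st}=-\big(x_j,\mathsf E(x_ix_s)x_t\big).$$
*Then $\varphi_{B,C}$ is a quadratic trace. This gives a bijection between isomorphism classes of admissible pairs with $\dim V=n$ and quadratic traces in $n$ variables modulo rotation.*

To list the pairs we use five kinds of Frobenius \*-algebras, called *blocks*. Some of them contain *marked* idempotents. Below, $w>0$ and $\omega\in\mathbb C\setminus\{0\}$.

| Block | Algebra and involution | Bilinear form | Marked idempotents |
|---|---|---|---|
| $\mathsf M_{r,w}$ | $M_r(\mathbb C)$, usual adjoint $a^\dagger$ | $w\operatorname{Tr}(ab)$ | none |
| $\mathsf N_w$ | $\mathbb C$ | $-wab$ | $1$ |
| $\mathsf H_\omega$ | $\mathbb C^2$, $(a_1,a_2)^*=(\bar a_2,\bar a_1)$ | $\omega a_1b_1+\bar\omega a_2b_2$ | $1$ |
| $\mathsf U_w$ | $M_2(\mathbb C)$, $a^*=ha^\dagger h$, $h=\operatorname{diag}(1,-1)$ | $-w\operatorname{Tr}(ab)$ | $e_{11},e_{22}$ |
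| $\mathsf Z$ | defined next | defined next | $e_s$, $s\in S$ |

The data for a *zigzag block* $\mathsf Z$ are a finite set $S$, possibly empty, real numbers $\theta_s$ for $s\in S$, and a finite-dimensional Hilbert space $Y=\bigoplus_{s,t\in S\sqcup\{0\}}Y_{st}$ with an antiunitary involution such that $Y_{st}^*=Y_{ts}$. Put
$$\mathsf Z=\operatorname{span}(e_s:s\in S)\oplus Y\oplus\operatorname{span}(\varepsilon_s:s\in S),$$
with $e_s$ and $\varepsilon_s$ self-adjoint. For $s\in S$ and $t\in S\sqcup\{0\}$, the products are
$$e_s^2=e_s,\quad e_s\varepsilon_s=\varepsilon_se_s=\varepsilon_s,\quad e_sy=y,\quad y'e_s=y',\quad yy'=(y,y')\varepsilon_s\qquad(y\in Y_{st},\ y'\in Y_{ts}).$$
The form is given by $(e_s,e_s)=\theta_s$, $(e_s,\varepsilon_s)=1$, and $(y,y')=\langle y^*,y'\rangle$ on $Y$. All other products and pairings are zero. These are variants of the zigzag algebras of graphs [9].

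A pair is *basic* if $D$ is commutative. In that case let $p_1,\dots,p_m$ be the minimal projections of $D$. Put $p_0=1-\sum_{\alpha\ge1}p_\alpha$ in the unitization of $A$, and $A_{\alpha\beta}=p_\alpha Ap_\beta$. For positive integers $k_1,\dots,k_m$ and $k_0=1$, the *amplification* of the pair is
$$A^{(k)}=\bigoplus_{\alpha,\beta=0}^mA_{\alpha\beta}\otimes M_{k_\alpha\times k_\beta},\qquad D^{(k)}=\bigoplus_{\alpha=1}^mp_\alpha\otimes M_{k_\alpha}.$$
It carries block matrix multiplication and the involution $(a\otimes\mu)^*=a^*\otimes\mu^\dagger$. Its form pairs the $(\alpha,\beta)$ and $(\beta,\alpha)$ summands by $(a\otimes\mu,b\otimes\nu)=(a,b)\operatorname{Tr}(\mu\nu)$.

**Theorem C.** *The pairs are exactly the amplifications of basic pairs, and amplification preserves the numbers $\lambda_\alpha=(p_\alpha,p_\alpha)$. The basic pairs are exactly those constructed as follows.*

1. *Let $A$ be a finite orthogonal direct sum of blocks, and let $f_1,\dots,f_l$ be all its marked idempotents.*
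2. *Choose $m\ge l$ and mutually orthogonal projections $q_1,\dots,q_m$, possibly zero, in the sum of the $\mathsf M$-blocks. Put $p_\alpha=f_\alpha+q_\alpha$ for $\alpha\le l$, and $p_\alpha=q_\alpha$ for $\alpha>l$.*
3. *Require $(p_\alpha,p_\alpha)<0$ for $1\le\alpha\le l$, and $\dim p_\alpha A\ge2$ for $1\le\alpha\le m$. Put $D=\operatorname{span}(p_1,\dots,p_m)$.*

We now specialize to orthogonal polynomials. Call a quadratic trace *simple* if $C=\gamma1$ for a scalar $\gamma$. We use the following notation.

* $\mathsf M$ is any sum of $\mathsf M$-blocks, possibly empty.
* $\mathsf O_d$ is the zigzag block with $S=\emptyset$ and $\dim Y=d\ge0$. Its product is zero.
* $\mathsf Z_d$ is a zigzag block with $S=\{1\}$ and $Y=Y_{11}$ of dimension $d\ge0$.

**Theorem D.** *A trace is a free Meixner state if and only if its variables can be partitioned into freely independent groups, each with a simple distribution. The simple traces are given by the following pairs.*

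* *For $\gamma=0$: $A=\mathsf M\oplus\mathsf O_d$ and $D=0$.*
* *For $-1\le\gamma<0$: $A=\mathsf M$, with $D=\mathbb C1$ and $(1,1)=-1/\gamma$.*
* *For $\gamma>0$: $A=\mathsf M\oplus\mathsf N_w$, $\mathsf M\oplus\mathsf H_\omega$ or $\mathsf M\oplus\mathsf Z_d$, with $D=\mathbb C1$ and $(1,1)=-1/\gamma$.*

*A quadratic trace is a rotation of a free Meixner state if and only if $D$ is central in $A$.*

In the real setting of [1], pseudo-orthogonality adds just one further family. For $\gamma\ge-1$ with $\gamma\ne0$, define a two-variable functional $\rho_\gamma$ as follows. Put $u=(x_1+ix_2)/\sqrt2$, and let the only nonzero free cumulants of $u,u^*$ be
$$\kappa_{2k}(u,u^*,\dots,u,u^*)=\kappa_{2k}(u^*,u,\dots,u^*,u)=\frac{\gamma^{k-1}}{k}\binom{2k-2}{k-1}.$$
For $\gamma=-1$ these are the cumulants of a Haar unitary [10, Lecture 15].

**Theorem E.** *The real tracial free Meixner states are exactly the free products of simple traces with commutative $A$. The real quadratic traces are exactly the rotations of free products of such simple traces and of laws $\rho_\gamma$.*

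By Theorem D, the simple traces in $n$ variables with commutative $A$ form $2n+4$ families, in parallel with Casalis's classical list. In the table, $\mathbb C^d$ denotes a sum of $d$ blocks $\mathsf M_{1,w}$ with arbitrary weights.

| $A$ | Number of families | Classical analogue |
|---|---|---|
| $\mathbb C^{d}\oplus\mathsf O_{n-d}$ | $n+1$ | Poisson–Gaussian |
| $\mathbb C^{n+1}$ | $1$ | multinomial |
| $\mathbb C^n\oplus\mathsf N_w$ | $1$ | negative multinomial |
| $\mathbb C^{n-1}\oplus\mathsf H_\omega$ | $1$ | hyperbolic |
| $\mathbb C^{n-1-d}\oplus\mathsf Z_d$ | $n$ | negative multinomial–gamma–Gaussian |

Proposition 11 of [1] is the first row of this table.

**Credit for methods.** The manipulation of generating functions in Section 2 follows [1]. The sufficiency half of Theorem A is the Fock space argument of [2, 3], and I claim no novelty for it; I recall that a version of [3] also allows a non-diagonal $C$ with $[C\otimes1,1\otimes C]=0$. Studying commuting two-site operators through their legs is the method of Bravyi and Vyalyi [5]. Identities of the type (10) below appear in [2, 3], and commuting right-hand operators are a standard way to prove traciality.

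The main new step is that positivity and traciality together force the legs of $C$ to form an algebra $D$, and force $D\oplus V$ to be associative.

## 2. Proof of Theorem A

**Step 1: pseudo-orthogonal families.** Take any free Sheffer family. We have $U_i=\sum_jz_j\partial_jU_i$, and the matrix $(\partial_jU_i)_{j,i}$ has the identity as its constant term. Let $Q$ be its inverse, so that $z_j=\sum_iU_iQ_{ij}$.

Every series $f$ with coefficients in $\mathcal P$ and no constant term can be written uniquely as $\sum_iU_if_i$, namely with $f_i=\sum_jQ_{ij}\partial_jf$. In particular, write $K=1+\sum_iU_ik_i$. Conversely, any series $k_i$ and any matrix $Q$ with $Q(0)=1$ define a Sheffer family in this way.

The definition of $H$ gives $\sum_iU_ix_iH=(K-1)H+(H-1)$. Hence
$$x_iH=k_iH+\sum_jQ_{ij}\partial_jH.\tag{3}$$

Suppose that the family is pseudo-orthogonal for $\varphi$. Then $\varphi(pP_u)=0$ whenever $\deg p<|u|$. It follows that $\varphi(H)=1$, $P_i=x_i$ and $\varphi(x_iH)=z_i$. Applying $\varphi$ to (3) gives $k_i=z_i$. Multiplying (3) on the left by $x_j$ and applying $\varphi$ gives
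$$\varphi(x_jx_iH)=z_iz_j+Q_{ij}.$$
The left side has degree at most two. So $Q$ has the form in (Q) for some $B,C$.

**Step 2: the functional.** Now take arbitrary $B,C$, and consider the family with $k_i=z_i$ and with $Q$ as in (Q). Define a functional $\psi$ by $\psi(H)=1$, and let $M,R$ be its moment and cumulant series.

With $w_i=U_iK^{-1}$ we have $H=K^{-1}(1-\sum_ix_iw_i)^{-1}$, so $1+M(w)=K$. By (1),
$$R(U)=K-1=\sum_iU_iz_i.$$
Uniqueness of expansions in the $U_i$ gives first $(\partial_jR)(U)=z_j$ and then $(\partial_i\partial_jR)(U)=Q_{ij}(z)$. Substitution of $U$ is invertible, so $R$ solves (Q). Thus $\psi=\varphi_{B,C}$.

The terms of degrees one and two in (Q) recover $B$ and $C$ from $R$. Together with Step 1, this proves the uniqueness assertions.

Let $\mathcal F=\mathbb C\Omega\oplus\bigoplus_{k\ge1}V^{\otimes k}$. Define a linear bijection $W:\mathcal F\to\mathcal P$ by $W\Omega=1$ and $W(x_{u_1}\otimes\dots\otimes x_{u_k})=P_u$. Let $\ell_i\xi=x_i\otimes\xi$. Put $G=1+C$, and let $G_r$ denote $G$ acting on tensor factors $r$ and $r+1$. Comparing coefficients in (3) gives
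$$X_i:=W^{-1}x_iW=\ell_i+T_i\otimes1+\ell_i^*G_1.\tag{4}$$
Here the last two terms vanish on $\Omega$, and $G_1=1$ on $V$. Moreover, $\varphi_{B,C}(p)=\langle\Omega,p(X)\Omega\rangle$.

Each $X_i$ lowers degree by at most one. Hence $\varphi_{B,C}(pP_u)=0$ for $\deg p<|u|$. If $\varphi_{B,C}$ is a state, then it is Hermitian, so the family is pseudo-orthogonal. The quadratic states are therefore exactly those $\varphi_{B,C}$ that are states.

**Step 3: positivity.** Put $G^{(k)}=G_{k-1}\cdots G_1$ on $V^{\otimes k}$, with $G^{(0)}=G^{(1)}=1$. Suppose that $\varphi=\varphi_{B,C}$ is a state, and let $\xi,\eta\in V^{\otimes k}$. Only the leading term of $W\xi$ and the lowering terms of (4) contribute to $\varphi((W\xi)^*W\eta)$. This gives the first formula below, and the second follows from (4) and pseudo-orthogonality:
$$\varphi\big((W\xi)^*W\eta\big)=\langle\xi,G^{(k)}\eta\rangle,\qquad\varphi\big((W\xi)^*x_iW\eta\big)=\langle\xi,G^{(k)}(T_i\otimes1)\eta\rangle.\tag{5}$$
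Both forms are Hermitian, and the first is positive. Hence $G\ge0$, and the operators $T_i$, $G(T_i\otimes1)$ and $G_2G_1$ are self-adjoint. Two self-adjoint operators whose product is self-adjoint commute. This proves (2).

Conversely, assume (2). The $G_r$ are then commuting positive operators, so $\bigoplus_k\langle\cdot,G^{(k)}\cdot\rangle$ is a positive semidefinite form on $\mathcal F$. The operator $T_i\otimes1$ commutes with every $G_r$, so it is symmetric for this form. Since $G^{(k+1)}=(1\otimes G^{(k)})G_1$, the operators $\ell_i$ and $\ell_i^*G_1$ are mutually adjoint for it. So each $X_i$ is symmetric, and $\varphi_{B,C}$ is a state.

The criteria for faithfulness and orthogonality follow from (5).

**Step 4: the legs of $C$.** Write $C=\sum_rS_r\otimes S_r'$ with both families linearly independent. Put $\mathcal S_1=\operatorname{span}(S_r)$ and $\mathcal S_2=\operatorname{span}(S_r')$. These are the spans of the operators obtained from $C$ by taking a matrix coefficient in the other tensor factor. They are closed under adjoints when $C=C^*$. We have
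$$[T_i\otimes1,C]=\sum_r[T_i,S_r]\otimes S_r',\qquad[C\otimes1,1\otimes C]=\sum_{r,q}S_r\otimes[S_r',S_q]\otimes S_q'.$$
So the commutation relations in (2) say exactly that
$$\mathcal S_1\text{ commutes with }\mathcal S_2\text{ and with every }T_i.\tag{6}$$
Taking $\mathcal N$ to be the commutant of $\mathcal S_1$ gives the second formulation of the theorem, which clearly implies (2). ∎

## 3. Proof of Theorem B

We first rewrite (4) without coordinates. On $V$, let $(a,b)=\langle a^*,b\rangle=\varphi(ab)$; this is a symmetric bilinear form. Define bilinear maps $V\times V\to V$ and $V\times V\to\operatorname{End}V$ by
$$x_i\cdot b=T_ib,\qquad E(x_i,b)c=-\ell_i^*C(b\otimes c).$$
Put $g(a,b)=(a,b)1-E(a,b)$. Then (4) reads
$$\begin{aligned}X(a)\Omega&=a,\\X(a)b&=a\otimes b+a\cdot b+(a,b)\Omega,\\X(a)(b\otimes c\otimes\xi)&=a\otimes b\otimes c\otimes\xi+(a\cdot b)\otimes c\otimes\xi+g(a,b)c\otimes\xi.\end{aligned}\tag{7}$$
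In particular, rotating the state amounts to choosing another self-adjoint orthonormal basis of $V$.

Put
$$\Gamma(a,b,c,d)=(a,E(b,c)d)=-\langle b^*\otimes a^*,C(c\otimes d)\rangle.$$
From (7) we obtain
$$\begin{aligned}\kappa(a,b,c)&=\varphi(abc)=(a,b\cdot c),\\\kappa(a,b,c,d)&=\varphi(abcd)-(a,b)(c,d)-(a,d)(b,c)=(a,b\cdot(c\cdot d))-\Gamma(a,b,c,d).\end{aligned}\tag{8}$$

### 3.1 From a trace to a pair

Let $\varphi$ be a quadratic trace. Both forms in (8) are then cyclically invariant. The first gives $(a\cdot b,c)=(a,b\cdot c)$. Shifting the second cyclically by two places and by one place gives
$$\Gamma(a,b,c,d)=\Gamma(c,d,a,b),\tag{9}$$
$$\Gamma(a,b,c,d)-\Gamma(b,c,d,a)=(a\cdot b,c\cdot d)-(b\cdot c,d\cdot a).\tag{10}$$

Let $D=\mathcal S_2=\operatorname{span}\{E(a,b)\}\subset\operatorname{End}V$. So far this is only a vector space closed under adjoints. For $\sigma\in D$, write $a\sigma=\sigma^{\mathsf T}a$, where the transpose is taken with respect to $(\cdot,\cdot)$. Thus $(a\sigma,b)=(a,\sigma b)$.

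The space $\mathcal S_1$ is spanned by the operators $S$ with $(b,Sc)=\Gamma(a,b,c,d)$ for fixed $a,d$. By (9), this operator is $E(d,a)^{\mathsf T}$. Hence $\mathcal S_1=D^{\mathsf T}$, and (6) becomes
$$(\sigma a)\tau=\sigma(a\tau),\qquad a\cdot(b\sigma)=(a\cdot b)\sigma\qquad(\sigma,\tau\in D).\tag{11}$$

**Lemma 1.** *For $a,b\in V$ and $\sigma\in D$,*
$$(\sigma a)\cdot b=\sigma(a\cdot b),\qquad(a\sigma)\cdot b=a\cdot(\sigma b),$$
$$E(\sigma a,b)=\sigma E(a,b),\qquad E(a\sigma,b)=E(a,\sigma b),\qquad E(a,b\sigma)=E(a,b)\sigma.$$
*In particular, $D$ is a \*-subalgebra of $\operatorname{End}V$.*

*Proof.* Call a multilinear form in $v_1,\dots,v_k$ *balanced at $r$* if, for every $\sigma\in D$, replacing $v_r$ by $v_r\sigma$ has the same effect as replacing $v_{r+1}$ by $\sigma v_{r+1}$. Indices are taken modulo $k$. The form $(a,b)$ is balanced at both positions.

By (11), $(a,b\cdot(c\sigma))=(a,(b\cdot c)\sigma)=(\sigma a,b\cdot c)$. So the form $(a,b\cdot c)$ is balanced at 3. Being cyclically invariant, it is balanced everywhere. This gives the first two identities. Together with (11), they show that the right side of (10) is balanced at all four positions.

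Again by (11),
$$\Gamma(a,b,c,d\sigma)=\big(a,(E(b,c)d)\sigma\big)=\Gamma(\sigma a,b,c,d).$$
So $\Gamma$ is balanced at 4, and by (9) also at 2. Therefore $\Gamma(b,c,d,a)$, as a form in $(a,b,c,d)$, is balanced at 1 and 3. By (10), $\Gamma$ itself is balanced at 1 and 3.

Balance of $\Gamma$ at 1, 2 and 3 gives the three identities for $E$. The first of them shows that $D$ is closed under multiplication. ∎

**The algebra.** Put $A=D\oplus V$. Use the product of $D$, its two actions on $V$, and
$$ab=a\cdot b+E(a,b)\qquad(a,b\in V).$$

**The form.** Declare $D\perp V$, and define the form on $D$ by
$$(E(a,b),\sigma)=(a,b\sigma)=(\sigma a,b).\tag{12}$$
For $\sigma=E(c,d)$, the right side is $\Gamma(b,c,d,a)$. By (9), this equals $\Gamma(d,a,b,c)=(E(a,b)c,d)$. So the right side depends linearly on the operator $E(a,b)$ alone, and (12) defines a symmetric bilinear form on $D$. It is nondegenerate, because $\sigma\perp D$ implies $(\sigma a,b)=0$ for all $a,b$.

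We check that the trilinear form $(xy,z)$ on $A$ is cyclically invariant.

* For three arguments in $V$, this was shown above.
* For two arguments in $V$ and one in $D$, it is (12).
* For one argument in $V$ and two in $D$, all values are zero.
* For three arguments in $D$, Lemma 1 gives $(E(a,b)\sigma,\tau)=(a,b\sigma\tau)=(E(a,b),\sigma\tau)$.

**Associativity.** For triples containing an element of $D$, associativity follows from (11) and Lemma 1. Let $a,b,c\in V$. Pairing $(ab)c-a(bc)$ with $d\in V$ gives
$$(a\cdot b,c\cdot d)+\Gamma(d,a,b,c)-(b\cdot c,d\cdot a)-\Gamma(a,b,c,d),$$
which vanishes by (9) and (10). Pairing it with $\sigma\in D$ gives $(a\cdot b,c\sigma)-(a,(b\cdot c)\sigma)$, which vanishes by (11). So $A$ is associative.

**The involution.** On $D$, use the Hilbert space adjoint. Since $\langle a,b\rangle=(a^*,b)$, we have $(\sigma a)^*=a^*\sigma^*$. The identity $\overline{\varphi(abc)}=\varphi(c^*b^*a^*)$ gives $(a\cdot b)^*=b^*\cdot a^*$. The identity $C=C^*$ gives $E(a,b)^*=E(b^*,a^*)$. Finally,
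$$(E(a,b)^*,\sigma^*)=(b^*,a^*\sigma^*)=\overline{(b,\sigma a)}=\overline{(E(a,b),\sigma)}.$$

Thus $(A,D)$ is a pair with $\mathsf E(ab)=E(a,b)$, and the formulas of Theorem B return the original $B$ and $C$. Admissibility will follow from (13) below.

### 3.2 From a pair to a trace

Let $(A,D)$ be any pair. By invariance of the form, $V$ is a $D$-bimodule, so both projections of $A=D\oplus V$ are bimodule maps. For the coefficients in Theorem B we have $E(a,b)=\mathsf E(ab)$ and $a\cdot b=ab-\mathsf E(ab)$.

**Positivity.** By invariance, the $T_i$ are self-adjoint. Likewise, the adjoint of left or right multiplication by $\sigma\in D$ on $V$ is multiplication by $\sigma^*$ on the same side.

Let $(\sigma_r)$ and $(\sigma^r)$ be dual bases of $D$. Then $\mathsf E(ab)=\sum_r(a,b\sigma_r)\sigma^r$, so
$$C(b\otimes c)=-\sum_rb\sigma_r\otimes\sigma^rc.$$
Taking matrix units $e^\alpha_{ij}$ of $D$ as the basis gives
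$$C=-\sum_\alpha\frac{k_\alpha}{\lambda_\alpha}\Pi_\alpha,\qquad\Pi_\alpha(b\otimes c)=\frac1{k_\alpha}\sum_{i,j}be^\alpha_{ij}\otimes e^\alpha_{ji}c.\tag{13}$$
The matrix unit relations show that the $\Pi_\alpha$ are mutually orthogonal self-adjoint projections.

Each $\Pi_\alpha$ is nonzero. Indeed, condition 3 in the definition of a pair provides $c\ne0$ in $V$ with $e^\alpha_{11}c=c$, and then
$$\langle c^*\otimes c,\Pi_\alpha(c^*\otimes c)\rangle=\frac1{k_\alpha}\sum_{i,j}|\langle c,e^\alpha_{ij}c\rangle|^2>0.$$
So $C=C^*$, and $C\ge-1$ holds exactly when the pair is admissible.

Right multiplications by elements of $D$ commute with left multiplications and with the $T_i$. So (6) holds. By Theorem A, an admissible pair gives a quadratic state $\varphi$.

**Traciality.** Define the mirror image of (7):
$$\begin{aligned}X'(b)\Omega&=b,\\X'(b)v&=v\otimes b+v\cdot b+(v,b)\Omega,\\X'(b)(\xi\otimes u\otimes v)&=\xi\otimes u\otimes v\otimes b+\xi\otimes u\otimes(v\cdot b)+\xi\otimes u\,g(v,b).\end{aligned}$$
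We claim that $[X(a),X'(b)]=0$. On $\Omega$ this is immediate. On $v\in V$, the commutator gives
$$\big(a\cdot(v\cdot b)+aE(v,b)\big)-\big((a\cdot v)\cdot b+E(a,v)b\big)+\big((a,v\cdot b)-(a\cdot v,b)\big)\Omega .$$
The vector part is the $V$-component of $a(vb)-(av)b=0$. The scalar part vanishes by invariance.

On tensors of length at least two, each of the three terms of $X(a)$ commutes with each of the three terms of $X'(b)$. This is automatic when they act on different factors. The remaining cases are as follows.

* In length three, the two lowering terms commute because $V$ is a bimodule.
* In length two, a lowering term commutes with a degree-preserving term because $a\cdot(u\sigma)=(a\cdot u)\sigma$ and $(\sigma v)\cdot b=\sigma(v\cdot b)$.
* In length two, the two lowering terms commute because
$$(a,u\,g(v,b))=(a,u)(v,b)-(E(a,u),E(v,b))=(g(a,u)v,b).$$

This proves the claim. For every $\xi\in\mathcal F$, the vectors $X(b)\xi$ and $X'(b)\xi$ have the same $\Omega$-component. Hence, for $p\in\mathcal P$ and $b\in V$,
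$$\varphi(pb)=\langle\Omega,p(X)X'(b)\Omega\rangle=\langle\Omega,X'(b)p(X)\Omega\rangle=\varphi(bp).$$
So $\varphi$ is a trace.

**Bijectivity.** In any pair, the elements $\mathsf E(ab)$ with $a,b\in V$ span $D$: an element of $D$ orthogonal to all of them annihilates $V$. Left multiplication therefore identifies $D$ with the algebra constructed in Section 3.1. Under this identification, the right action is the transpose, the involution is the adjoint, and (12) holds. So the two constructions are mutually inverse. The choice of a self-adjoint orthonormal basis of $V$ accounts exactly for the rotations. ∎

## 4. Proof of Theorem C

### 4.1 Reduction to basic pairs

Let $(A,D)$ be a pair, and choose matrix units $e^\alpha_{ij}$ of $D$. Put $e^0_{11}=1-1_D$ in the unitization of $A$, and let $p_\alpha=e^\alpha_{11}$ for $0\le\alpha\le m$. Define
$$A^\flat=\bigoplus_{\alpha,\beta\ge0}p_\alpha Ap_\beta,\qquad D^\flat=\operatorname{span}(p_1,\dots,p_m).$$
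For $a\in p_\alpha Ap_\beta$, send $a\otimes e_{ij}$ to $e^\alpha_{i1}ae^\beta_{1j}$. This is an isomorphism from the amplification of $(A^\flat,D^\flat)$ onto $(A,D)$, and it preserves the involution and the form.

In an amplification, the orthogonal complement of $D^{(k)}$ is $\bigoplus p_\alpha Vp_\beta\otimes M_{k_\alpha\times k_\beta}$, with the tensor product Hermitian form. Hence the axioms of a pair hold after amplification if and only if they hold before it. The numbers $\lambda_\alpha$ are unchanged.

### 4.2 The construction gives basic pairs

The first four blocks are clearly Frobenius \*-algebras. In $\mathsf Z$, all products of three elements of $Y\oplus\operatorname{span}(\varepsilon_s)$ vanish, and so do all values $(xy,z)$ on this subspace. The identities involving an $e_s$ follow at once from the definitions. So $\mathsf Z$ is also a Frobenius \*-algebra.

The negative indices of $\langle\cdot,\cdot\rangle$ on the five blocks are $0$, $1$, $1$, $2$ and $|S|$. In each case this is the number of marked idempotents. So $A$ has negative index $l$.

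The subspace $D$ is nondegenerate and also has negative index $l$. Hence $V=D^\perp$ is positive definite. Finally, $p_\alpha A=\mathbb Cp_\alpha\oplus p_\alpha V$. So the requirement $\dim p_\alpha A\ge2$ for all $\alpha\ge1$ is equivalent to condition 3 in the definition of a pair.

### 4.3 Every basic pair arises

Let $(A,D)$ be basic. The spaces $A_{\alpha\beta}$ are mutually orthogonal for $\langle\cdot,\cdot\rangle$. They lie in $V$, except that $A_{\alpha\alpha}=\mathbb Cp_\alpha\oplus p_\alpha Vp_\alpha$ for $\alpha\ge1$. This gives the following property.

> **(P)** Let $L\subset A_{\alpha\beta}$ be a nonzero subspace on which $\langle a,a\rangle\le0$. Then $\alpha=\beta\ge1$, $\lambda_\alpha<0$ and $\dim L=1$.

Consider the ideals of $A$ that are isomorphic, as algebras, to full matrix algebras. Their units are central in $A$, and the involution permutes them. So their sum is $\zeta A$ for a self-adjoint central idempotent $\zeta$. We obtain an orthogonal decomposition $A=\zeta A\oplus A'$, where $A'=(1-\zeta)A$ has no matrix ideal.

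**Matrix ideals $I\cong M_r$ with $I^*\ne I$.** Here $I^*I=0$, so $\langle\cdot,\cdot\rangle$ vanishes on $I$. If $p_\alpha1_I$ has rank $r_\alpha$, then $\dim p_\alpha Ip_\beta=r_\alpha r_\beta$. By (P), $r=1$ and $p_\alpha1_I=1_I$ for one index $\alpha\ge1$. Thus $I\oplus I^*$ is a block $\mathsf H_\omega$, and its unit is the component of $p_\alpha$ in this block.

**Matrix ideals $I\cong M_r$ with $I^*=I$.** The bilinear form on $I$ is $\lambda\operatorname{Tr}(ab)$ with $\lambda$ real and nonzero. Every involution of $M_r$ is the adjoint for some nondegenerate Hermitian form on $\mathbb C^r$. The ranges of the self-adjoint idempotents $p_\alpha1_I$ are mutually orthogonal for that form.

Choose an orthogonal basis of $\mathbb C^r$ adapted to these ranges, with squared lengths $\nu_i=\pm1$. The resulting matrix units are mutually orthogonal, each lies in some $A_{\alpha\beta}$, and
$$e_{ij}^*=\nu_i\nu_je_{ji},\qquad\langle e_{ij},e_{ij}\rangle=\lambda\nu_i\nu_j .$$

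Suppose that $\lambda\nu_i\nu_j<0$ for some $i\ne j$. By (P), $e_{ij}$ lies in some $A_{\alpha\alpha}$. Then $e_{ij}$ and $e_{ji}$ span a negative plane in $A_{\alpha\alpha}$, contrary to (P). Hence $\lambda\nu_i\nu_j>0$ for all $i\ne j$. There are two cases.

* If $\lambda>0$, all the signs agree, and $I=\mathsf M_{r,\lambda}$.
* If $\lambda<0$, the signs are pairwise different, so $r\le2$. Then $I$ is $\mathsf N_{-\lambda}$ or $\mathsf U_{-\lambda}$. The $e_{ii}$ are negative vectors, so by (P) they are the components of distinct $p_\alpha$ with $\alpha\ge1$.

**The summand $A'$.** Let $J$ be the largest nilpotent ideal of $A'$. Then $J^*=J$, and by Wedderburn's theorem $A'/J$ is a direct sum of matrix algebras, possibly zero. Let $I$ be the orthogonal complement of $J$ in $A'$. By invariance and nondegeneracy of the form, $I$ is a \*-ideal and $IJ=JI=0$.

The form identifies $I$ with the dual bimodule of $A'/J$. So $I$ is a sum of minimal ideals. A minimal ideal not contained in $J$ would map isomorphically onto a minimal ideal of $A'/J$, and would thus be a matrix ideal. There are none, so $I\subset J$. In particular, $\langle\cdot,\cdot\rangle$ vanishes on $I$.

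By (P), $I=\bigoplus_{\alpha\ge1}p_\alpha Ip_\alpha$, and each summand has dimension at most one. By duality, the same is true of $A'/J$.

Let $S$ be the set of $s\ge1$ for which $e_s=(1-\zeta)p_s$ is nonzero. A nonzero idempotent does not lie in $J$, so the $e_s$ form a basis of $A'$ modulo $J$. Let $(\varepsilon_s)$ be the dual basis of $I$. Then $\varepsilon_s=\varepsilon_s^*\in A_{ss}$.

Put $\theta_s=(e_s,e_s)$. The plane spanned by $e_s$ and $\varepsilon_s$ has Gram matrix
$$\begin{pmatrix}\theta_s&1\\1&0\end{pmatrix},$$
so it is nondegenerate and contains a negative vector.

Let $Y$ be the orthogonal complement of all these planes in $A'$. It is \*-invariant, and it is the sum of the spaces $Y_{st}=Y\cap A_{st}$ for $s,t\in S\cup\{0\}$. By (P), $Y$ is positive definite. Also, $J=I^\perp\cap A'=Y\oplus I$.

Thus $\langle\cdot,\cdot\rangle$ induces a positive definite inner product on $J/I$. Left multiplication on $J/I$ by a self-adjoint element of $J$ is Hermitian and nilpotent, hence zero. Therefore $J^2\subset I$. For $y,y'\in Y$ it follows that
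$$yy'=\sum_{s\in S}(e_s,yy')\varepsilon_s=\sum_{s\in S}(e_sy,y')\varepsilon_s .$$
Together with $IJ=JI=0$, this shows that $A'$ is a zigzag block.

**The position of $D$.** We have shown that each $p_\alpha$ with $\alpha\ge1$ is a sum of marked idempotents and of a projection $q_\alpha$ in the $\mathsf M$-blocks. Every marked idempotent occurs in exactly one such $p_\alpha$.

For each marked idempotent $f$, the space $fAf$ contains a negative vector, and these spaces are mutually orthogonal. By (P), each $p_\alpha$ contains at most one marked idempotent, and $\lambda_\alpha<0$ if it contains one. This is the description in Theorem C. ∎

## 5. Proofs of Theorems D and E

**Lemma 2.** *The direct sum of admissible pairs gives the free product of the corresponding traces. Conversely, if the variables of a quadratic trace split into two freely independent groups, then its pair is the corresponding direct sum.*

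*Proof.* For a direct sum, $B_{ij}^t$ and $C_{ij}^{st}$ vanish unless all their indices belong to one summand. So the sum of the cumulant series of the summands solves (Q). This sum is the cumulant series of the free product.

Conversely, suppose that mixed cumulants vanish. By (8), the forms $(a,b\cdot c)$ and $\Gamma$ vanish on mixed arguments. So the construction of Section 3.1 splits. ∎

### Proof of Theorem D

Let $\varphi$ be a tracial free Meixner state. By Theorem A, $C$ is diagonal. So $D=\mathcal S_2$ consists of matrices that are diagonal in the basis $(x_i)$.

The minimal projections $p_\alpha$ of $D$ are therefore coordinate projections. They equal their transposes, so they are central in $A$. Hence $(A,D)$ is the direct sum of $(p_0A,0)$ and the pairs $(p_\alpha A,\mathbb Cp_\alpha)$, and each $x_i$ lies in one summand.

A pair has $D=0$ exactly when $C=0$. If $A$ is unital and $D=\mathbb C1$, then (13) gives $C=-1/(1,1)$. Conversely, if $C$ is a nonzero scalar, then $D=\mathbb C\,\mathrm{id}_V$, and $\mathrm{id}_V$ is the unit of $A$. So the simple traces are exactly those with $D=0$ or $D=\mathbb C1$.

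By Lemma 2, $\varphi$ is a free product of simple traces. Conversely, such a free product has diagonal $C$, so it is a free Meixner state.

The same splitting works whenever $D$ is central, after choosing a self-adjoint orthonormal basis adapted to the summands. This proves the last assertion of the theorem.

It remains to apply Theorem C.

* If $D=0$, there are no marked idempotents, so $A=\mathsf M\oplus\mathsf O_d$.
* If $D=\mathbb C1$ and there is no marked idempotent, then $A=\mathsf M$. Admissibility means $(1,1)\ge1$.
* If $D=\mathbb C1$ and there is one marked idempotent, then $(1,1)<0$. Since $p_1$ is the unit, all spaces $Y_{st}$ with an index $0$ vanish. So $A$ is the sum of $\mathsf M$ and one of $\mathsf N_w$, $\mathsf H_\omega$, $\mathsf Z_d$. ∎

### Proof of Theorem E

A quadratic state is real if and only if $B$ and $C$ are real.

**Simple traces.** For a real trace and self-adjoint $a,b,c\in V$, we have $\varphi(abc)=\varphi(cba)=\varphi(acb)$. So the product $a\cdot b$ is commutative. If the trace is simple, then $E(a,b)=-\gamma(a,b)1$ is also symmetric in $a$ and $b$, and $A$ is commutative.

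Conversely, in a commutative $A$, products of self-adjoint elements are self-adjoint, so $B$ and $C$ are real. Together with Theorem D, this proves the first assertion.

**General real traces.** If $C$ is real, then $D=\mathcal S_2$ is closed under entrywise conjugation as well as under adjoints. So $D^{\mathsf T}=D$. By (11), $D$ is commutative.

Transposition permutes the minimal projections of $D$, say $p_\alpha^{\mathsf T}=p_{\alpha'}$. Thus $ap_\alpha=p_{\alpha'}a$ for $a\in V$. The sum of the projections in each orbit $\{\alpha,\alpha'\}$ is therefore central in $A$.

By Lemma 2, a rotation of $\varphi$ is the free product of a real trace with $D=0$ and one real trace for each orbit. One-point orbits give simple traces.

Consider the summand belonging to a two-point orbit, labelled $\{1,2\}$. In it, $V=A_{12}\oplus A_{21}\ne0$ and $A_{\alpha\alpha}=\mathbb Cp_\alpha$. For $u,v\in A_{12}$, the identity $(uu^*)v=u(u^*v)$ reads
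$$\frac{\langle u,u\rangle}{\lambda_1}\,v=\frac{\langle u,v\rangle}{\lambda_2}\,u .$$
Hence $\dim A_{12}=1$ and $\lambda_1=\lambda_2=:\lambda$. So the summand is $\mathsf M_{2,\lambda}$ or $\mathsf U_{-\lambda}$, with $D$ the diagonal matrices. Put $\gamma=-1/\lambda$. This pair is admissible exactly when $\gamma\ge-1$.

Let $u\in A_{12}$ be a unit vector, and write $u=(x_1+ix_2)/\sqrt2$ with $x_1,x_2$ self-adjoint. Then $B=0$. By (13), $C$ is $\gamma$ times the projection onto $\operatorname{span}(u\otimes u^*,u^*\otimes u)$. This projection is real in the basis $x_i\otimes x_j$, so the trace is real.

It remains to compute its cumulants. We have $\kappa(u,u^*)=\kappa(u^*,u)=1$ and $\kappa(u,u)=\kappa(u^*,u^*)=0$. For $a\in\{u,u^*\}$ and a nonempty word $\mathbf w$ in $u,u^*$, equation (Q) gives
$$\kappa(a,a,\mathbf w)=0,\qquad\kappa(a,a^*,\mathbf w)=\gamma\sum_{\mathbf w=\mathbf w'\mathbf w''}\kappa(a^*,\mathbf w')\,\kappa(a,\mathbf w'').$$
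By induction, only alternating cumulants of even length $2k$ are nonzero. Their common value $r_k$ satisfies $r_1=1$ and $r_k=\gamma\sum_{j=1}^{k-1}r_jr_{k-j}$. This is the Catalan recursion, so the trace is $\rho_\gamma$.

Conversely, rotated free products of the listed traces are real and quadratic, by Lemma 2 and Theorem B. ∎

## 6. Two consequences

**Free convolution powers.** Let $t>0$. If $R$ solves (Q) with coefficients $(B,C)$, then $tR(z/\sqrt t)$ solves it with coefficients $(B/\sqrt t,\,C/t)$. By Theorem A, the free convolution power $\varphi^{\boxplus t}$ of a quadratic state is positive if and only if $C\ge-t$.

For a trace, (13) turns this condition into $t\ge k_\alpha/\lambda_\alpha$ for all $\alpha$. In particular, a quadratic trace is freely infinitely divisible if and only if every $\lambda_\alpha$ is negative.

**Traces attached to graphs.** Take a finite connected graph with vertex set $S$, where $|S|\ge2$. Let $\dim Y_{st}$ be the entries of its adjacency matrix, let all spaces with an index $0$ vanish, and choose any numbers $\theta_s<0$. The pair $(\mathsf Z,\operatorname{span}(e_s))$ gives a faithful, freely infinitely divisible quadratic trace.

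Since $D$ is not central, no rotation of this trace is a free Meixner state. Each $e_s\mathsf Ze_s$ is a local algebra, so a central idempotent of $\mathsf Z$ is a sum of some of the $e_s$. By connectedness it is $0$ or $1$. By Lemma 2, no rotation of this trace is a nontrivial free product.
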